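# Kronecker's method factors sparse polynomials of bounded individual degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhargava, Saraf and Volkovich proved that an $n$-variate polynomial with $s$ terms and individual degree at most $d$ can be factored deterministically in time $s^{O(d^7\log n)}$. We give a short proof, including the underlying sparsity bound, with the best known running time $s^{O(d^2\log n)}$. The algorithm substitutes monomials for the variables, factors one bivariate polynomial, and tries all subproducts. Its analysis rests on one elementary lemma, used twice.

## 1. Introduction

Throughout, $f\in\mathbb F[x_1,\dots,x_n]$ is a nonzero polynomial with at most $s$ terms and degree at most $d$ in each variable. We take $n,s\ge2$ and $d\ge1$, so that the bounds do not degenerate.

**Theorem.** *Let $\mathbb F$ be any field.*

**(A)** *Every factor of $f$ has at most $s^{20d^2\ln(2n+1)}$ terms.*

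**(B)** *The irreducible factors of $f$ and their multiplicities can be computed deterministically with $s^{O(d^2\log n)}$ field and bit operations, plus the factorization of one bivariate polynomial of degree $s^{O(d^2\log n)}$. The total cost is*

- *$s^{O(d^2\log n)}\cdot\mathrm{poly}(\ell p)$ over $\mathbb F_{p^\ell}$;*
- *$s^{O(d^2\log n)}\cdot\mathrm{poly}(\tau)$ over $\mathbb Q$, where $\tau$ bounds the bit length of the coefficients of $f$.*

### Previous results

Bhargava, Saraf and Volkovich proved (A) with exponent $O(d^2\log n)$ [BSV, Theorem 1]. This is still the best general bound; see [BHS]. Their main theorem [BSV, Theorem 2] gives the two running times in (B) with $d^7$ in place of $d^2$. Chuyoon and Shpilka [CS] improved $d^7$ to $d^2$. Bhattacharjee, Kothary, Rai and Saraf [BKRS] obtained that improvement by another algorithm.

All three proofs use the sparsity bound of [BSV], proved there by counting vertices of Minkowski sums and applying an approximate Carathéodory theorem. All three algorithms then follow a common outline, described in the proof overview of [BKRS]. They make $f$ monic or reverse-monic in one variable, factor the transformed polynomial, recurse on a coefficient of $f$, and combine the results. All three use sparse interpolation. The original proof also uses resultants, hitting sets and black-box evaluation of factors.

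### What is new

The asymptotic bounds are known. The contribution is the proof, which uses none of the tools just listed and treats all fields alike.

Kronecker's classical method substitutes $x_i=t^{w_i}$, factors the result, and tries to decode every subproduct. It is slow for two reasons: the degree is exponential, and the image may have very many factors. We substitute $x_i=y^{-c_i}t^{w_i}$ instead.

- The exponents $w_i$ can be small, because they only have to separate a short explicit list of monomials (Corollary 2). This list also proves (A).
- The exponents $c_i$ single out one term of $f$ while keeping the degree in $y$ at $O(d^2\log s)$ (Corollary 3). Apart from a monomial, the image then has only $O(d^2\log s)$ irreducible factors.

Both corollaries are instances of Lemma 1. To my knowledge, Corollary 3, this common derivation, and the resulting reduction to a single bivariate factorization are new.

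### Ideas taken from elsewhere

The proof of Lemma 1 is a multiplicative-weights argument [AHK]. Similar arguments match a vector of means after few updates [HR] and give deterministic approximate Carathéodory theorems [MPVW].

Corollary 2 counts lattice points in the Newton polytope, as in [BSV, BS], but in the dual way. There a point is described by $O(d^2\log n)$ monomials. Here it is described by $O(d^2\log s)$ signed coordinate vectors.

Weights that make the leading part a single term are used in randomized gcd and factoring algorithms [HG, DH]. That $f$ itself has few non-monomial factors was shown in [CS].

### The one result we quote

Like [BSV], we use classical dense bivariate factorization.

**Fact** ([L2] for finite fields, [Ka, L1] for $\mathbb Q$). *A bivariate polynomial of degree at most $\delta$ can be factored into irreducibles deterministically in time $\mathrm{poly}(\delta,\ell p)$ over $\mathbb F_{p^\ell}$. Over $\mathbb Q$, with coefficients of bit length at most $\tau$, the time is $\mathrm{poly}(\delta,\tau)$.*

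## 2. The lemma

For $c\in\mathbb Z^n$ and a finite nonempty set $A\subset\mathbb Z^n$, put
$$\deg_cA=\max_{u\in A}\,c\cdot u .$$
Call $u\in A$ a *$c$-maximizer* of $A$ if $c\cdot u=\deg_cA$. We write $\mathbf e_1,\dots,\mathbf e_n$ for the unit vectors.

Let $D\ge1$ be an integer, and let $T\subset\mathbb Z^n$ be a nonempty set inside an axis-parallel cube of side $D$. Put
$$\lambda=1+\frac1{4D^2},\qquad k=\lfloor 20D^2\ln|T|\rfloor,\qquad \mu(c)=\frac{\sum_{v\in T}\lambda^{c\cdot v}\,v}{\sum_{v\in T}\lambda^{c\cdot v}} .$$
Let $r(c)$ be $\mu(c)$ with each coordinate rounded to the nearest integer, ties downward. Note that $r(c)$ does not depend on the set $A$ below.

**Lemma 1.** *Let $A\subset\mathbb Z^n$ be finite and nonempty, with $\deg_cA\le\deg_cT$ for all $c\in\mathbb Z^n$. Then there is $c\in\mathbb Z^n$ with $\|c\|_1\le k$ such that*

1. *$r(c)$ is the unique $c$-maximizer of $A$, and*
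2. *$\deg_cT-\deg_cA\le k$.*

*Proof.* The hypothesis for $c=\pm\mathbf e_i$ shows that $A$ lies in the same cube as $T$. Let $\varepsilon=\ln\lambda$, so that $\frac1{5D^2}\le\varepsilon\le\frac1{4D^2}$. Define
$$\Phi(c)=\sum_{v\in T}\lambda^{\,c\cdot v-\deg_cA}.$$
Then $\Phi(0)=|T|$, and $\Phi(c)\ge\lambda^{\deg_cT-\deg_cA}\ge1$ for every $c$.

Start at $c=0$ and repeat the following step as long as possible. If some $c$-maximizer $u$ of $A$, index $i$ and sign $\sigma=\pm1$ satisfy $\sigma(u_i-\mu_i(c))\ge\frac12$, replace $c$ by $c'=c+\sigma\mathbf e_i$.

In such a step, $\deg_{c'}A\ge c'\cdot u=\deg_cA+\sigma u_i$. Let $\mathbb E$ denote the average over $v\in T$ with weights proportional to $\lambda^{c\cdot v}$, so that $\mathbb E\,v=\mu(c)$. Since $|v_i-u_i|\le D$, and $e^z\le1+z+z^2$ for $|z|\le1$,
$$\frac{\Phi(c')}{\Phi(c)}\;\le\;\mathbb E\,e^{\varepsilon\sigma(v_i-u_i)}\;\le\;1-\frac\varepsilon2+\varepsilon^2D^2\;\le\;1-\frac\varepsilon4\;\le\;e^{-1/(20D^2)} .$$
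As $\Phi\ge1$, the process stops after at most $k$ steps. The final $c$ therefore has $\|c\|_1\le k$.

At that point every $c$-maximizer differs from $\mu(c)$ by less than $\frac12$ in each coordinate, so it equals $r(c)$. This proves (1). Also $\lambda^{\deg_cT-\deg_cA}\le\Phi(c)\le|T|$, so the integer $\deg_cT-\deg_cA$ is at most $5D^2\ln|T|$. This proves (2). ∎

## 3. Two consequences

For a nonzero polynomial $g=\sum_ag_ax^a$, let $\operatorname{supp}g=\{a:g_a\ne0\}$ and $\deg_cg=\deg_c(\operatorname{supp}g)$. The parts of top $c$-weight of two nonzero polynomials have a nonzero product, so
$$\deg_c(gh)=\deg_cg+\deg_ch. \tag{1}$$
Let $S=\operatorname{supp}f$.

There are at most $(2n+1)^k$ integer vectors with $\|c\|_1\le k$, since each is a sum of $k$ vectors from $\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_n\}$. For $k=O(d^2\log s)$ this number is $s^{O(d^2\log n)}$, so we can afford to try them all.

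**Corollary 2 (a list of monomials).** *In time $s^{O(d^2\log n)}$ one can compute a set $E\subseteq\{0,\dots,d\}^n$ of size $N\le s^{20d^2\ln(2n+1)}$ such that*
$$\operatorname{supp}g+\operatorname{supp}h\subseteq E\qquad\text{whenever } f=gh.$$

*Proof.* Take $T=S$ and $D=d$, and compute $E=\{r(c):\|c\|_1\le k\}$ by exact rational arithmetic. Its size is at most $(2n+1)^k\le s^{20d^2\ln(2n+1)}$.

Let $a\in\operatorname{supp}g$ and $b\in\operatorname{supp}h$. By (1), $c\cdot(a+b)\le\deg_cS$ for all $c$. Lemma 1 with $A=\{a+b\}$ gives $a+b\in E$. ∎

In particular, a translate of $\operatorname{supp}g$ lies in $E$. **This proves (A).**

**Corollary 3 (isolating a term).** *Let $K=\lfloor540d^2\ln s\rfloor$. In time $s^{O(d^2\log n)}$ one can find $c\in\mathbb Z^n$ such that $S$ has a unique $c$-maximizer and*
$$\max_{v\in S}c\cdot v-\min_{v\in S}c\cdot v\le K .$$

*Proof.* Apply Lemma 1 with
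$$A=S,\qquad T=\{v+v'-v'':v,v',v''\in S\},\qquad D=3d.$$
The hypothesis holds because $S\subseteq T$, and $k\le K$ because $|T|\le s^3$. Moreover,
$$\deg_cT-\deg_cS=\max_{v\in S}c\cdot v-\min_{v\in S}c\cdot v.$$
So a suitable $c$ exists with $\|c\|_1\le K$, and exhaustive search finds one. ∎

## 4. The algorithm

Call a nonzero polynomial *reduced* if no variable divides it and its lexicographically leading coefficient is $1$. Every nonzero polynomial is uniquely a single term times a reduced polynomial. To *reduce* it is to remove that term.

Reducing $f$ increases neither $s$ nor $d$, and the removed term is trivial to factor. So assume that $f$ is reduced and nonconstant. Fix $E$ and $c$ from the two corollaries.

**Encoding monomials.** Choose $w_1,\dots,w_n\in\{0,\dots,N^2\}$ in turn, so that after the $j$th choice
$$\sum_{i\le j}w_i(u_i-u_i')\ne0\quad\text{for all }u,u'\in E\text{ that differ in one of the first $j$ coordinates.}$$
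This is possible because a pair with $u_j=u_j'$ imposes no new condition, and any other pair excludes at most one value of $w_j$. At the end, $u\mapsto w\cdot u$ is injective on $E$.

We can therefore *decode* any nonzero polynomial of the form $\sum_{u\in E}\alpha_ut^{w\cdot u}$ as $\sum_{u\in E}\alpha_ux^u$, by table lookup. For all other polynomials in $t$, decoding fails.

**The substitution.** For nonzero $g=\sum_ag_ax^a$, define
$$g^*(y,t)=y^{\deg_cg}\,g\big(y^{-c_1}t^{w_1},\dots,y^{-c_n}t^{w_n}\big)=\sum_ag_a\,y^{\deg_cg-c\cdot a}\,t^{w\cdot a}\in\mathbb F[y,t]. \tag{2}$$
By (1), $(gh)^*=g^*h^*$. By Corollary 3,
$$f^*(0,t)\text{ is a single nonzero term},\qquad\deg_yf^*\le K. \tag{3}$$
Also $\deg_tf^*\le ndN^2$.

> **Algorithm.**
>
> 1. Compute $E$, $c$, $w$ and $f^*$.
> 2. Factor $f^*=\alpha\,t^\nu q_1\cdots q_m$, where $\alpha\in\mathbb F$ and the $q_i$ are irreducible, not divisible by $t$, and listed with repetition.
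> 3. For every $0\le j\le\nu$ and $I\subseteq\{1,\dots,m\}$, try to decode $t^j\prod_{i\in I}q_i(1,t)$. If this succeeds, reduce the result and put it in a list $L$.
> 4. Start with the multiset $\{f\}$. While some member equals $gh$ for nonconstant $g,h\in L$, replace it by $g$ and $h$. Output the final multiset.

### Proof of (B)

**There are few subproducts.** If some $q_i$ did not involve $y$, it would divide $f^*(0,t)$. By (3) it would then be a scalar multiple of $t$, which is excluded. So every $q_i$ involves $y$, and $m\le\deg_yf^*\le K$. Step 3 therefore tries at most $(ndN^2+1)\,2^K$ products.

**Every reduced divisor $g$ of $f$ is in $L$.** Write $f=gh$, and choose $b\in\operatorname{supp}h$ with $w\cdot b$ minimal. Then $t^{w\cdot b}$ divides $h^*$, so $t^{w\cdot b}g^*$ divides $f^*$. By unique factorization, $t^{w\cdot b}g^*$ is a scalar multiple of one of the products $t^j\prod_{i\in I}q_i$. Its value at $y=1$ is
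$$\sum_{a\in\operatorname{supp}g}g_a\,t^{w\cdot(a+b)} .$$
Every $a+b$ here lies in $E$, by Corollary 2. So Step 3 decodes a scalar multiple of $x^bg$, which reduces to $g$.

**The output is the complete factorization.** Throughout Step 4, the members of the multiset are reduced and nonconstant, and their product is $f$. Since $f$ has total degree at most $nd$, there are fewer than $nd$ replacements.

A member that is not irreducible is a product of two nonconstant reduced polynomials. Both divide $f$, so both are in $L$, and the loop continues. Hence all final members are irreducible. Distinct reduced irreducible polynomials are coprime, so collecting equal members gives the multiplicities.

**Cost.** Each of $n$, $d$, $N$ and $2^K$ is at most $s^{O(d^2\log n)}$, and hence so is $|L|$. Each member of $L$ has at most $N$ terms, so Step 4 can simply multiply out all pairs. Steps 1, 3 and 4 thus take $s^{O(d^2\log n)}$ operations.

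Step 2 factors one bivariate polynomial of degree $s^{O(d^2\log n)}$. Its nonzero coefficients are those of $f$, because $S\subseteq E$ (take $h=1$ in Corollary 2). The Fact now gives the two stated running times.

Over $\mathbb Q$ the bound also holds for bit operations. After Step 2 we only multiply at most $K$ of the $q_i$, rescale, and multiply pairs of the results. All bit lengths therefore stay within $s^{O(d^2\log n)}\mathrm{poly}(\tau)$. ∎

## 5. Two remarks

Neither remark is needed for the Theorem.

**Other fields.** Only Step 2 depends on the field. The bound $s^{O(d^2\log n)}$ therefore holds over every field in which bivariate polynomials can be factored deterministically in time polynomial in the degree.

**Better sparsity bounds.** In [BSV] the running time is also expressed in terms of an arbitrary bound $\xi$ on the number of terms of a factor, so that an improvement of (A) would speed up the algorithm. Our method has the same feature if one also quotes sparse interpolation.

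Klivans and Spielman [KS] construct, in time $\mathrm{poly}(n,d,\xi)$, a set $H$ of points with the following property. Any polynomial with at most $\xi$ terms and individual degree at most $2d$ can be recovered in polynomial time from its values on $H$. If $\mathbb F$ is a small finite field, the points lie in an extension of logarithmic degree. In that case we work in the extension and discard reduced candidates that are not defined over $\mathbb F$.

Find $c$ in polynomial time by running the process in the proof of Lemma 1. In (2), replace the $t^{w_i}$ by nonzero polynomials $\gamma_i(t)$ of degree at most $|H|$ that parametrize a curve $\gamma$ through $H$.

If $g$ divides $f$, the top-weight part $g_{\rm top}$ of $g$ divides that of $f$, so it is a single term. Hence $G=(x_1\cdots x_n)^dg/g_{\rm top}$ is a polynomial with at most $\xi$ terms and individual degree at most $2d$. Up to a factor in $\mathbb F[t]$, the polynomial $g^*$ is a subproduct $Q$ of the at most $K$ irreducible factors of $f^*$ that involve $y$. Since $g^*(1,t)=g(\gamma(t))$ and $g^*(0,t)=g_{\rm top}(\gamma(t))\neq0$,
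$$G(\gamma(t))=(\gamma_1\cdots\gamma_n)^d\,\frac{Q(1,t)}{Q(0,t)} .$$
Trying every $Q$, interpolating and reducing gives a list that contains all reduced divisors of $f$. Step 4 finishes as before. The cost is $\mathrm{poly}(n,\xi,s^{d^2})$ operations and one bivariate factorization whose degree obeys the same bound.
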